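\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cy}{\mathbf{S}(2)}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\res}{\upharpoonright}

\title{Partition properties of countable local orders and of colored chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which countable local orders have finite big Ramsey degrees, and we compute all the degrees of those that do. The same is done for every countable structure that is quantifier-free definable in a chain with finitely many unary predicates. The formula contains those previously known for the rationals, the dense local order and the ordinals below $\omega^\omega$.
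\end{abstract}

\maketitle

\section{Introduction}

A tournament is a \emph{local order} when the in-neighborhood and the out-neighborhood of each vertex are transitive. This paper studies the partition properties of all countable local orders. These include the countable chains, seen as transitive tournaments. They are exactly the subtournaments of the \emph{dense local order} $\Cy$, one of the three countably infinite homogeneous tournaments \cite{L}. The vertices of $\Cy$ are the points of the unit circle with rational argument, and there is an arc from $x$ to $y$ when $0<\arg(y/x)<\pi$.

For relational structures $\m X$ and $\m M$, let $\binom{\m M}{\m X}$ be the set of copies of $\m X$ in $\m M$. When $\m X$ is finite, its \emph{big Ramsey degree} $T(\m X,\m M)$ is the least $l$ with the following property: for every finite coloring of $\binom{\m M}{\m X}$, there is $\m M'\in\binom{\m M}{\m M}$ such that at most $l$ colors appear on $\binom{\m M'}{\m X}$. The degree is $\infty$ if there is no such $l$. Two structures are \emph{equimorphic} when each embeds in the other. They then have the same degrees.

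Devlin \cite{D} showed that the $n$-element chain has degree $\tan^{(2n-1)}(0)$ in $\Q$. Laflamme, Nguyen Van Th\'e and Sauer \cite{LNS} extended this to $\Q$ partitioned into finitely many dense sets, and deduced that every finite local order $\m X$ satisfies
\begin{equation}\label{eq:LNS}
T(\m X,\Cy)=\frac{2|\m X|}{|\Aut(\m X)|}\,\tan^{(2|\m X|-1)}(0).
\end{equation}
Zucker \cite{Z} obtained a big Ramsey structure for $\Cy$, and Dasilva Barbosa \cite{DB} proved the analogue of \eqref{eq:LNS} for the circular structures $\m S(n)$.

All these structures are homogeneous. Without homogeneity, the closest results concern chains. Ma\v sulovi\'c and \v Sobot \cite{MS} proved that a countable ordinal has finite degrees iff it is smaller than $\omega^\omega$, and Boyland, Gasarch, Hurtig and Rust \cite{BGHR} computed these degrees. By work of Ma\v sulovi\'c \cite{M23} and of Dasilva Barbosa, Ma\v sulovi\'c and Nenadov \cite{DMN}, a countable scattered chain has finite degrees iff it has finite Hausdorff rank. Ma\v sulovi\'c and Tolji\'c \cite{MT} extended this criterion to structures with a finite monomorphic decomposition. To our knowledge, there was no finiteness criterion for local orders, and no general formula for the degrees even of scattered chains.

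Our results are expressed in terms of colored chains. In order to keep the word ``color'' for partitions, we call them words. A \emph{word} over a finite alphabet $\Sigma$ is a finite or countable chain, each point of which carries a letter of $\Sigma$. Embeddings of words preserve the order and the letters. For $\emptyset\ne S\subset\Sigma$, let $\Q_S$ be the word on $\Q$ whose letters are those of $S$, each occurring densely. Every word over $S$ embeds in $\Q_S$. The single letters and the words $\Q_S$ are called \emph{atoms}. \emph{Terms} are built from atoms by finitely many applications of the operations
\begin{align*}
\omega(t_1,\dots,t_m)&=(t_1+\dots+t_m)+(t_1+\dots+t_m)+\cdots,\\
\omega^*(t_1,\dots,t_m)&=\cdots+(t_1+\dots+t_m)+(t_1+\dots+t_m).
\end{align*}
An \emph{expression} is a finite sum of terms. We identify it with the word it denotes. A word is \emph{regular} when it is equimorphic to an expression.

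Atoms are \emph{reduced}. A term $t$ with arguments $t_1,\dots,t_m$ is reduced when the $t_i$ are reduced, no $t_i$ embeds in $t_j$ for $j\ne i$, and $t$ embeds in no $t_i$. An expression is reduced when its summands are reduced and it does not embed in any sum obtained by deleting one of them. A failure of one of these conditions allows us to shorten the expression, so every regular word is equimorphic to a reduced expression.

To each term $t$ we attach a power series $G_t$ in the letters, treated as noncommuting variables, with coefficients in $\Q[z]$ and no term in the empty word. For a letter, $G_a=a$. In the other cases $G_t$ vanishes at $z=0$ and solves
\begin{equation}\label{eq:ode}
\frac{dG_t}{dz}=
\begin{cases}
\sum_{a\in S}a+G_t^2 & \text{if } t=\Q_S,\\
(G_{t_1}+\dots+G_{t_m})(1+G_t) & \text{if } t=\omega(t_1,\dots,t_m),\\
(1+G_t)(G_{t_1}+\dots+G_{t_m}) & \text{if } t=\omega^*(t_1,\dots,t_m).
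\end{cases}
\end{equation}
These equations determine the coefficient $[A]G_t$ of each finite word $A$ by induction on its length. For an expression $E=t_0+\dots+t_{r-1}$, set
\begin{equation}\label{eq:N}
N_E(A)=\int_0^\infty e^{-z}\,[A]\bigl((1+G_{t_0})\cdots(1+G_{t_{r-1}})\bigr)\,dz .
\end{equation}

Following \cite{LNS}, a word $L$ over $\{1,2\}$ defines a tournament $p(L)$ on the same set: for $x<y$, the arc goes from $y$ to $x$ if the two letters agree, and from $x$ to $y$ otherwise. We call $L$ an \emph{extension} of $p(L)$. The word $\Q_{\{1,2\}}$ is an extension of $\Cy$, so every countable local order has an extension. A finite local order $\m X$ has exactly $2|\m X|/|\Aut(\m X)|$ extensions up to isomorphism \cite[Lemmas 2 and 4]{LNS}. Our main result is the following.

\begin{thm}\label{thm:local}
For a countable local order $\m S$, the following are equivalent.
\begin{enumerate}
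\item[(i)] Every finite tournament has finite big Ramsey degree in $\m S$.
\item[(ii)] The single arc has finite big Ramsey degree in $\m S$.
\item[(iii)] $\m S$ is equimorphic to $p(E)$ for some expression $E$.
\end{enumerate}
If they hold, let $E$ be a reduced expression as in \textup{(iii)} with as few summands as possible. Then for every finite local order $\m X$,
\[
T(\m X,\m S)=\sum_A N_E(A),
\]
where $A$ ranges over the $2|\m X|/|\Aut(\m X)|$ extensions of $\m X$. If they fail, every finite transitive tournament with at least two vertices has infinite degree in $\m S$.
\end{thm}

For $E=\Q_{\{1,2\}}$, equation \eqref{eq:ode} is the differential equation of the tangent, and we recover \eqref{eq:LNS}.

The particular form of $p$ plays a small part in the proof. Let $\Phi$ assign to each symbol of a relational language a quantifier-free formula in the order and the letters. Every word $L$ then defines a structure $\Phi(L)$, of which $L$ is again called an extension. Say that $L$ is \emph{minimal} when every subset of $L$ inducing a copy of $\Phi(L)$ contains a copy of the word $L$.

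\begin{thm}\label{thm:definable}
Let $\m M$ be a structure that has an extension with respect to $\Phi$. Then $\m M$ has a minimal extension. If a minimal extension of $\m M$ is equimorphic to a reduced expression $E$, then every finite $\m X$ satisfies
\[
T(\m X,\m M)=\sum_{\Phi(A)\cong\m X}N_E(A)<\infty .
\]
If a minimal extension is not regular, then for every $n\ge2$ some $n$-element substructure of $\m M$ has infinite degree.
\end{thm}

This applies to all countable cyclic orders, to all substructures of $\m S(n)$, and to the structures of \cite{MT}. In the regular case the proof also yields a big Ramsey structure. Both theorems come from the corresponding statement for words.

\begin{thm}\label{thm:words}
\textup{(a)} If $E$ is a reduced expression, then $T(A,E)=N_E(A)$ for every finite word $A$.

\textup{(b)} If a word $L$ is not regular, there is a letter $a$ such that $T(a^n,L)=\infty$ for every $n\ge2$.
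\end{thm}

With a one-letter alphabet, part (a) gives the exact degrees of every countable chain whose degrees are finite. One question is not settled here. When the conditions of Theorem \ref{thm:local} fail, a single vertex or a nontransitive tournament may still have finite degree, and we do not compute those degrees (see Section \ref{section:values}).

Several ideas are borrowed. The passage from tournaments to words is that of \cite{LNS}. The use of a minimal extension was introduced for monomorphic structures in \cite{MT}. Terms are the finite-rank case of Laver's description of indecomposable chains \cite{La73}, as used in \cite{DMN}. The diagrams counted by $N_E$ combine Devlin's embedding types with the orderings of coefficients counted in \cite{BGHR}. Part (b) uses an oscillation coloring in the manner of Galvin and Todorcevic \cite{T}; its one-letter case goes back to \cite{M23}.

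Section \ref{section:ext} deals with minimal extensions. Section \ref{section:local} derives Theorems \ref{thm:local} and \ref{thm:definable} from Theorem \ref{thm:words} and lists some values. Section \ref{section:diagrams} introduces diagrams. The two parts of Theorem \ref{thm:words} are proved in Sections \ref{section:regular} and \ref{section:nonregular}.

\section{Minimal extensions}\label{section:ext}

The following property of terms will be used throughout.

\begin{lemma}\label{lem:indec}
If a copy of a term $t$ is covered by finitely many convex sets, then one of these sets contains a copy of $t$.
\end{lemma}

\begin{proof}
This is clear for a letter. Otherwise one of the sets contains a nonempty open interval, final segment or initial segment of the copy, according to whether $t$ is $\Q_S$, $\omega(\dots)$ or $\omega^*(\dots)$. In each case this part contains a copy of $t$.
\end{proof}

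We need Laver's theorem \cite{La71} in the following form: the countable words over a finite alphabet are well-quasi-ordered by embeddability. The second assertion of the next lemma is an instance of a transfer principle of Ma\v sulovi\'c \cite{M21}; see also \cite{HZ}.

\begin{lemma}\label{lem:transfer}
Every structure with an extension has a minimal extension. If $L$ is minimal and $\m X$ is finite, then
\[
T(\m X,\Phi(L))=\sum_{\Phi(A)\cong\m X}T(A,L).
\]
\end{lemma}

\begin{proof}
By Laver's theorem, some extension $L$ of the given structure is minimal for embeddability among all its extensions. A subset of $L$ inducing a copy of $\Phi(L)$ is another extension, so $L$ embeds in it. Thus $L$ is minimal.

The set $\binom{\Phi(L)}{\m X}$ is the disjoint union of the finitely many sets $\binom LA$ with $\Phi(A)\cong\m X$. Every copy of $L$ induces a copy of $\Phi(L)$. Treating these words $A$ one after the other therefore gives the inequality $\le$.

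Conversely, take integers $d_A\le T(A,L)$. For each $A$, choose a finite coloring of $\binom LA$ taking at least $d_A$ values on every copy of $L$, with disjoint sets of colors for distinct $A$. Every copy of $\Phi(L)$ contains a copy of $L$, so it receives at least $\sum d_A$ colors.
\end{proof}

For local orders, minimality can be obtained by counting summands.

\begin{lemma}\label{lem:summands}
Let $E=t_0+\dots+t_{r-1}$ be an expression over $\{1,2\}$. Suppose that no expression with fewer summands defines a tournament equimorphic to $p(E)$. Then $E$ is minimal for $p$.
\end{lemma}

\begin{proof}
Let $f$ be an embedding of $p(E)$ in itself. Let $U$ be the set of points whose letter is preserved by $f$, and let $V$ be its complement. By the definition of $p$, the map $f$ preserves the order of two points when both are in $U$ or both are in $V$, and reverses it otherwise. If $x<y<z$, with $x,z$ in one of these sets and $y$ in the other, then $f(y)<f(x)<f(z)<f(y)$, which is impossible. So $U$ and $V$ are convex.

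By Lemma \ref{lem:indec}, each summand $t_j$ contains a copy of itself lying in $U$ or in $V$. On this copy $f$ is increasing. By Lemma \ref{lem:indec} again, there is a smaller copy which $f$ sends into a single summand $t_{\varphi(j)}$. Let $g$ be an embedding of the word $E$ in itself that maps each summand onto the copy just found, and let $f'=f\circ g$.

The map $f'$ embeds $p(E)$ in the tournament defined by the summands in the range of $\varphi$. By hypothesis, $\varphi$ is therefore a permutation. Let $q$ be its order. On each summand $f'$ is increasing, and it either preserves all letters or exchanges all letters. Hence $(f')^{2q}$ maps each summand increasingly into itself and preserves letters. Its image is a copy of the word $E$ inside the image of $f$.
\end{proof}

\section{Big Ramsey degrees of local orders}\label{section:local}

In this section we assume Theorem \ref{thm:words}.

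\subsection{Proofs of Theorems \ref{thm:local} and \ref{thm:definable}}

Theorem \ref{thm:definable} follows at once from Lemma \ref{lem:transfer} and Theorem \ref{thm:words}. In the nonregular case, the substructure with infinite degree is $\Phi(a^n)$.

For Theorem \ref{thm:local}, suppose that (iii) holds. Among the expressions satisfying (iii) with the fewest summands, a shortest one is reduced. So $E$ can be chosen as in the statement. Any such $E$ is minimal by Lemma \ref{lem:summands}. Since $T(\m X,\m S)=T(\m X,p(E))$, Theorem \ref{thm:definable} gives the formula, and hence (i). Clearly (i) implies (ii).

If (iii) fails, a minimal extension $L$ of $\m S$ is not regular. For the letter $a$ given by Theorem \ref{thm:words}(b), we get $T(p(a^n),\m S)\ge T(a^n,L)=\infty$ for all $n\ge2$. Since $p(a^n)$ is the transitive tournament on $n$ vertices, this proves the last assertion and shows that (ii) fails. \qed

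\subsection{Elementary values}\label{section:values}

The extensions of the cyclic triangle are $121$ and $212$. The other six words of length three are the extensions of the transitive triangle. Here are the degrees in $p(E)$ for four reduced terms $E$, each of which contains every finite word over $\{1,2\}$.
\[
\begin{array}{c|cccc}
E&\text{vertex}&\text{arc}&\text{transitive triangle}&\text{cyclic triangle}\\ \hline
\Q_{\{1,2\}}&2&8&96&32\\
\omega(1,2)&2&4&6&2\\
\omega(\omega(1,2))&2&16&156&52\\
\omega(\Q_{\{1\}},\Q_{\{2\}})&2&16&242&30
\end{array}
\]
In the second row $N_E(A)=1$ for every $A$. So this local order has degrees $2|\m X|/|\Aut(\m X)|$, which are the finite Ramsey degrees found in \cite{LNS}.

Over a one-letter alphabet $\{a\}$ the series commute, and the last two cases of \eqref{eq:ode} become
\[
1+G_t=\exp\int_0^z(G_{t_1}+\dots+G_{t_m}).
\]
For chains of sizes $1,2,3$, this gives the degrees $1,4,26$ in $\omega^2$ and $1,14,509$ in $\omega^3$. It gives $2,14,162$ in $\Z\cdot\omega=\omega(\omega^*(a),\omega(a))$.

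Finally, let $\m S$ be obtained from the cyclic triangle by replacing one vertex with the chain $\omega^\omega$. Every copy of $\m S$ in $\m S$ consists of the two other vertices and a copy of $\omega^\omega$. So the arc has infinite degree. However, the cyclic triangles of $\m S$ correspond to the points of the indivisible chain $\omega^\omega$, so the cyclic triangle has degree $1$. The last assertion of Theorem \ref{thm:local} therefore does not extend to all subtournaments.

\section{Diagrams and diagonal sets}\label{section:diagrams}

Fix an expression $E=t_0+\dots+t_{r-1}$.

\subsection{Diagrams}

We define the \emph{patterns} of a term by recursion. Each pattern spells a nonempty finite word and has a finite partially ordered set of \emph{events}.
\begin{enumerate}
\item A letter $a$ has one pattern. It spells $a$ and has no events.
\item A pattern of $\Q_S$ is a finite rooted plane tree in which every vertex has zero or two children and the leaves are labeled by letters of $S$. It spells its leaves from left to right. Its events are its vertices, each of which precedes its descendants.
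\item A pattern of $\omega(t_1,\dots,t_m)$ is a sequence $((i_1,P_1),\dots,(i_k,P_k))$, where $k\ge1$ and $P_j$ is a pattern of $t_{i_j}$. It spells the concatenation of the words spelled by the $P_j$. Its events are those of the $P_j$, with their order, together with new events $e_1\prec\dots\prec e_k$, where $e_j$ precedes the events of $P_j$.
\item For $\omega^*(t_1,\dots,t_m)$ the definition is the same, except that $e_k\prec\dots\prec e_1$.
\end{enumerate}
A pattern of $E$ chooses, for each summand, either one of its patterns or nothing. It spells the concatenation, and events of different summands are incomparable. A \emph{diagram} is a pattern together with a linear extension of the order on its events.

\begin{lemma}\label{lem:count}
The number of diagrams of $E$ that spell $A$ is $N_E(A)$.
\end{lemma}

\begin{proof}
Only finitely many diagrams spell a given word. Give the weight $Az^n/n!$ to a diagram with $n$ events that spells $A$. As usual with exponential generating functions, interleaving the events of two diagrams in all possible ways corresponds to a product, and deleting the first event corresponds to differentiation.

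Deleting the first event of a diagram of $\Q_S$ leaves either a letter or two interleaved diagrams of $\Q_S$. For $t=\omega(t_1,\dots,t_m)$, it leaves a diagram of some $t_i$ interleaved with a possibly empty diagram of $t$, which is spelled after it. For $\omega^*$ the latter is spelled before it. So the total weight of the diagrams of $t$ satisfies \eqref{eq:ode} and equals $G_t$. The total weight of the diagrams of $E$ is then $\prod_j(1+G_{t_j})$. It remains to note that $\int_0^\infty e^{-z}z^n/n!\,dz=1$.
\end{proof}

\subsection{Diagonal sets}

Order the tree $2^{<\omega}$ of finite binary sequences by $s0u<s<s1v$. This order is isomorphic to $\Q$. We write $|s|$ for the length of $s$, $s(k)$ for its digit in position $k\ge0$, and $s\wedge s'$ for the longest common initial segment of $s$ and $s'$.

The lexicographic product $2^{<\omega}\times S$, in which $(s,a)$ has letter $a$, is equimorphic to $\Q_S$. Let $W$ be the word obtained by making this replacement everywhere in $E$. Then $W$ is equimorphic to $E$.

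The word $W$ is divided into nested convex \emph{blocks}. Each block has a \emph{type}, which is a term equimorphic to it, and a \emph{time}. The \emph{top} blocks are the $r$ summands; the one of type $t_j$ has time $j$. A block of type $\omega(t_1,\dots,t_m)$ or $\omega^*(t_1,\dots,t_m)$ is the sum of its \emph{children} $(n,i)$, where $n\in\N$ and $1\le i\le m$. The child $(n,i)$ has type $t_i$ and time $n$. The index $n$ increases from left to right for $\omega$, and from right to left for $\omega^*$. A block $B$ of type $\Q_S$ is called \emph{dense}, and its points are written $(B,s,a)$.

The \emph{events} of a set $Y\subset W$ are:
\begin{itemize}
\item the blocks, other than the top ones, that meet $Y$;
\item the points $(B,s,a)$ of $Y$ in dense blocks, with time $|s|$;
\item the \emph{meets} $(B,s\wedge s')$ of distinct points $(B,s,a)$, $(B,s',a')$ of $Y$ in the same dense block, with time $|s\wedge s'|$.
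\end{itemize}
Let $K(Y)$ consist of $0,\dots,r-1$ and the times of the events of $Y$. We say that $Y$ is \emph{diagonal} when the following hold.
\begin{enumerate}
\item[(D1)] The events of $Y$ have distinct times, all at least $r$.
\item[(D2)] If a child of a block meets $Y$, its time exceeds that of the block.
\item[(D3)] If $(B,s,a)\in Y$ and $B$ has time $m$, then $s$ extends $0^m1$. Moreover, $s(k)=0$ whenever $k\in K(Y)$, $m<k<|s|$, and $(B,s\res k)$ is not a meet of $Y$.
\end{enumerate}
A subset $Y'$ of a diagonal set $Y$ is diagonal. For (D3), note that by (D1) a meet of $Y$ whose time lies in $K(Y')$ is a meet of $Y'$.

Let $Y$ be finite and diagonal. By (D1), the sequences $s$ of the points of $Y$ in one dense block are pairwise incomparable. With their meets they form a pattern of the type of that block. These trees and the blocks meeting $Y$ make up a pattern of $E$, which spells the word induced on $Y$ and whose events are the events of $Y$. By (D1)--(D3), ordering the events by time gives a linear extension. We call the result the \emph{diagram of $Y$}.

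For $\ell\le\omega$, a map $g:2^{<\ell}\to2^{<\omega}$ is a \emph{strong embedding} when $|g(u)|$ depends only on $|u|$ and $g(ub)$ extends $g(u)b$ for $b=0,1$. Write $\hat g(n)$ for the common length of the images of sequences of length $n$. A point of $W$ is specified by a top block, a list of children $(n,i)$, and possibly a final pair $(s,a)$. Provided all the numbers $n$ and $|s|$ are smaller than $\ell$, the map $g$ acts on this point by replacing each $n$ with $\hat g(n)$ and $s$ with $g(s)$. This action preserves order and letters, and it is compatible with composition.

\begin{lemma}\label{lem:model}
Let $\Delta$ be the diagram of some finite diagonal set. There are $\ell<\omega$ and $Y_\Delta\subset W$ such that every diagonal set with diagram $\Delta$ equals $g(Y_\Delta)$ for some strong embedding $g$ of $2^{<\ell}$.
\end{lemma}

\begin{proof}
Let $Y$ have diagram $\Delta$, and write $K(Y)=\{k_0<\dots<k_{\ell-1}\}$. Thus $k_j=j$ for $j<r$, and $\ell-r$ is the number of events of $\Delta$. In the description of each point of $Y$, replace each index $n=k_j$ by $j$. Replace each sequence $s$ of length $k_j$ by $\bar s=s(k_0)\dots s(k_{j-1})$. Call the resulting set $\bar Y$.

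The new indices and lengths are determined by the order of the events in $\Delta$. By (D3), the digits $1$ of $\bar s$ occur at the position corresponding to the time of its block, and at the positions of those meets where the path to its leaf turns right. They occur nowhere else. So $\bar Y$ depends only on $\Delta$, and we set $Y_\Delta=\bar Y$.

Let $Z$ be the set of sequences $s$ occurring in points of $Y$. For $s,s'\in Z$ we have $|s\wedge s'|\in K(Y)$. This is clear if they come from the same block. If they come from different dense blocks, these have distinct times $m,m'\in K(Y)$, and $s\wedge s'=0^{\min(m,m')}$ by (D3).

Now let $g(\emptyset)=\emptyset$, and suppose that $g(u)$ has been defined with length $k_j$, where $j<\ell-1$. The members of $Z$ extending $g(u)b$ have length at least $k_{j+1}$, and they all have the same initial segment of that length. Let $g(ub)$ be this initial segment. If there are no such members, extend $g(u)b$ by zeros to length $k_{j+1}$. Then $g$ is a strong embedding with $\hat g(j)=k_j$, and $g(\bar s)=s$ for all $s\in Z$. Hence $g(\bar Y)=Y$.
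\end{proof}

\subsection{Full sets}

We define by recursion what it means for $Y\subset W$ to be \emph{full} in a block $B$.
\begin{itemize}
\item If $B$ has an atom as its type, then $Y\cap B$ contains a copy of that atom.
\item If the type of $B$ has arguments $t_1,\dots,t_m$, then for each $i$ there are infinitely many $n$ such that $Y$ is full in the child $(n,i)$.
\end{itemize}
We call $Y$ \emph{full} when it is full in every top block. By induction on types, a full set contains a copy of $E$.

\begin{lemma}\label{lem:D}
There is a full diagonal set $D\subset W$.
\end{lemma}

\begin{proof}
We build $D$ in steps $k=r,r+1,\dots$. Before step $k$, finitely many blocks have been \emph{opened}, and each open dense block carries finitely many \emph{buds}, which are sequences of length $k$. At the start we open the top blocks. When a block whose type is a letter is opened, its point is put in $D$. When a dense block of time $m$ is opened, it receives the bud $0^m1$, followed by zeros up to length $r$ in the case of a top block.

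Step $k$ performs one of three operations:
\begin{itemize}
\item open a child $(k,i)$ of an open block;
\item split a bud $s$ into $s0$ and $s1$;
\item delete a bud $s$ of a block $B$ and put a point $(B,s,a)$ in $D$.
\end{itemize}
All other buds are extended by a zero, and we regard them as the same buds.

To \emph{develop} a bud in a block of type $\Q_S$, we use $2|S|+1$ consecutive steps. We split the bud into $|S|+2$ buds, and turn the $|S|$ middle ones into points, one for each letter of $S$. We schedule the steps so that two requirements are met. First, each open block with arguments $t_1,\dots,t_m$ receives infinitely many open children $(n,i)$ for each $i$. Second, every initial bud, and each of the two buds left by a development, is eventually developed. This is possible because only countably many tasks arise. (If $E$ is a sum of letters, there is nothing to do.)

In an open dense block, the developments produce groups of points that are ordered like $2^{<\omega}$, and each group contains all the letters of $S$. It follows that $D$ is full. Step $k$ creates exactly one event of $D$, which has time $k$, and $D$ has no other events. This gives (D1) and (D2). After the initial segment $0^m1$, a digit $1$ is written only at a splitting, which is a meet of $D$. This gives (D3).
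\end{proof}

\section{Big Ramsey degrees of regular words}\label{section:regular}

We keep the notation of Section \ref{section:diagrams} and prove Theorem \ref{thm:words}(a). The words $E$, $W$ and $D$ are equimorphic, so we may compute the degree in any of them.

\subsection{Upper bound: $T(A,E)\le N_E(A)$}

Strong embeddings correspond to the strong subtrees of $2^{<\omega}$, so Milliken's theorem for this tree takes the following form.

\begin{thm}[Milliken \cite{Mi}]\label{thm:Milliken}
Let $0<\ell<\omega$. For every finite coloring of the strong embeddings of $2^{<\ell}$, there is a strong embedding $h$ of $2^{<\omega}$ such that all the maps $h\circ g$, with $g$ a strong embedding of $2^{<\ell}$, have the same color.
\end{thm}

Let $\chi$ be a finite coloring of $\binom WA$. Let $\Delta_1,\dots,\Delta_q$ be the diagrams of the copies of $A$ in $D$. By Lemma \ref{lem:count}, $q\le N_E(A)$.

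We choose strong embeddings $h_1,\dots,h_q$ of $2^{<\omega}$ in turn. To obtain $h_j$, apply Theorem \ref{thm:Milliken} to the coloring
\[
g\longmapsto\chi\bigl(h_1\cdots h_{j-1}\,g(Y_{\Delta_j})\bigr).
\]
Put $h=h_1\cdots h_q$. Compositions of strong embeddings are strong, so for each $j$ the color $\chi(hg(Y_{\Delta_j}))$ does not depend on $g$.

By Lemma \ref{lem:model}, every copy of $A$ in $h(D)$ has the form $hg(Y_{\Delta_j})$. Thus $\chi$ takes at most $q$ values on $h(D)$, and $h(D)$ contains a copy of $W$.

\subsection{Lower bound: $N_E(A)\le T(A,E)$}

This is where we use the assumption that $E$ is reduced.

\begin{lemma}\label{lem:full}
If $E$ is reduced, every subset of $W$ containing a copy of $E$ is full.
\end{lemma}

\begin{proof}
We first prove, by induction on the type $t$ of a block $B$, that a set $Y$ is full in $B$ whenever $Y\cap B$ contains a copy of $t$. For atoms this is the definition.

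Let $t=\omega(t_1,\dots,t_m)$; the case of $\omega^*$ is symmetric. Fix $i$ and $n_0$. Since $t$ embeds in no $t_j$, Lemma \ref{lem:indec} shows that $Y$ contains a copy of $t$ within the children of time greater than $n_0$. The first summand $t_i$ of this copy is bounded above by a point of the copy, so it meets only finitely many children. By Lemma \ref{lem:indec}, $Y$ contains a copy of $t_i$ inside a single child $(n,j)$ with $n>n_0$. Then $t_i$ embeds in $t_j$, so $j=i$. By induction, $Y$ is full in this child. As $i$ and $n_0$ were arbitrary, $Y$ is full in $B$.

Now let $f$ embed $E$ in $Y$. By Lemma \ref{lem:indec}, each summand $t_j$ contains a copy of itself which $f$ sends into a single top block, say the one numbered $\varphi(j)$. The map $\varphi$ is nondecreasing. If it omitted a value, $E$ would embed in the sum of the remaining summands. So $\varphi$ is the identity, and the first part of the proof applies to every top block.
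\end{proof}

\begin{lemma}\label{lem:persist}
If $Y$ is full and diagonal, every diagram of $E$ is the diagram of a subset of $Y$.
\end{lemma}

\begin{proof}
Let $B$ be a block of type $\Q_S$ in which $Y$ is full. The \emph{cone} of a sequence $v$ is the convex set of points $(B,s,a)$ such that $s$ extends $v$. Call $v$ \emph{large} when $Y$ contains a copy of $\Q_S$ in this cone. The empty sequence is large. Every large $v$ has two further properties.
\begin{enumerate}
\item[(1)] For each $a\in S$, the cone of $v$ contains points of $Y$ with letter $a$ and arbitrarily large time.
\item[(2)] There are arbitrarily long extensions $w$ of $v$ such that both $w0$ and $w1$ are large.
\end{enumerate}
Property (1) holds because there are infinitely many points with letter $a$ in the copy. For (2), note that for $k\ge|v|$ the cone of $v$ consists of finitely many points and the cones of the extensions of $v$ of length $k$. By Lemma \ref{lem:indec}, $v$ has large extensions of every length. So it is enough to find one $w$ extending $v$.

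Take a copy of $\Q_S$ in $Y$ within the cone of $v$, a point $x=(B,s,a)$ of this copy, and $k>|s|$. Apply Lemma \ref{lem:indec} to the parts of the copy on the two sides of $x$. We obtain large extensions $u,u'$ of $v$ of length $k$, whose cones contain points to the left and to the right of $x$ respectively. These cones are convex and omit $x$, so $u\ne u'$. Then $w=u\wedge u'$ is as required.

Now fix a diagram. We realize its events in their given order, each at a time later than all those used before. Along the way, every subpattern is assigned to a block of the corresponding type in which $Y$ is full. We start by assigning the patterns of the summands to the top blocks. When the pattern of a letter is assigned to a block, we select the point of that block. When a tree is assigned to a dense block, its root is assigned the empty sequence. There are three kinds of events to realize.
\begin{itemize}
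\item The event is $e_j$ in a pattern $((i_1,P_1),\dots,(i_k,P_k))$ assigned to $B$. Choose a child $(n,i_j)$ of $B$, with $n$ large enough, in which $Y$ is full. Assign $P_j$ to it.
\item The event is an internal vertex of a tree, to which a large $v$ is assigned. Choose a long enough $w$ by (2). Assign $w0$ and $w1$ to the left and right children of the vertex.
\item The event is a leaf with letter $a$, to which a large $v$ is assigned. Select by (1) a point of $Y$ in the cone of $v$, with letter $a$ and large enough time.
\end{itemize}
The order of a diagram extends the order of its pattern, so each assignment is available when it is needed. For the same reason, the children chosen in a block are in the correct left-to-right order.

The selected points form a subset of $Y$, which is therefore diagonal. Its events are exactly the chosen children, the chosen sequences $w$, and the selected points in dense blocks. Hence it has the prescribed diagram.
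\end{proof}

Color each copy of $A$ in $D$ by its diagram. A copy of $D$ in $D$ contains a copy of $E$, so it is full by Lemma \ref{lem:full}. By Lemmas \ref{lem:persist} and \ref{lem:count}, it receives $N_E(A)$ colors. This completes the proof of Theorem \ref{thm:words}(a). \qed

\medskip

\textbf{Remark.} In the regular case of Theorem \ref{thm:definable}, embed the minimal extension in $D$, and expand $\m M$ by recording the diagram of each finite subset. The diagram of a set determines the diagrams of its subsets. By minimality and Lemmas \ref{lem:full} and \ref{lem:persist}, all diagrams occur in every copy of $\m M$. Exactly $T(\m X,\m M)$ of them occur on copies of $\m X$. So this expansion is a big Ramsey structure in the sense of \cite{Z,HZ}.

\section{Words that are not regular}\label{section:nonregular}

It remains to prove Theorem \ref{thm:words}(b).

\subsection{Decompositions}

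A \emph{decomposition} of a word $L$ is a rooted tree without infinite branches, whose nodes are nonempty convex subsets of $L$, such that:
\begin{itemize}
\item the root is $L$;
\item each leaf is equimorphic to an atom;
\item every other node is partitioned by its children, which are at least two in number and are ordered like a subset of $\Z$.
\end{itemize}
The next lemma is Hausdorff's condensation argument, adapted to words.

\begin{lemma}\label{lem:decomp}
Every nonempty word has a decomposition.
\end{lemma}

\begin{proof}
Call a word \emph{good} if it is empty or has a decomposition. A sum of good words indexed by a subset of $\Z$ is good. For $x,y\in L$, write $x\sim y$ when every convex subset of the closed interval between them is good. This is an equivalence relation with convex classes. A convex subset of a class is good, since it is a sum of bounded pieces indexed by a subset of $\Z$. It is therefore enough to show that there is only one class.

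Suppose not. Two adjacent classes would be equivalent, so the classes are densely ordered. Choose inequivalent points $x<y$ for which the set $S$ of letters occurring in $[x,y]$ is minimal under inclusion. Let $C$ be a convex subset of $[x,y]$. If $C$ lies in one class, it is good.

Otherwise $C$ contains a family of disjoint closed intervals, ordered like $\Q$, each with inequivalent endpoints. By the choice of $S$, each of them contains all the letters of $S$. So $\Q_S$ embeds in $C$. As $C$ is a word over $S$, it is equimorphic to $\Q_S$, and again it is good. Thus $x\sim y$, a contradiction.
\end{proof}

Fix a word $L$ that is not regular, and a decomposition of it. For $Y\subset L$, let $H_0(Y)$ be the set of nodes meeting $Y$. Let $H_{k+1}(Y)$ be the set of nodes $u$ such that some node $v\subset u$, possibly $u$ itself, has infinitely many children in $H_k(Y)$. Call $Y$ \emph{deep} when the root belongs to $H_k(Y)$ for every $k$.

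By induction, $H_{k+1}(Y)\subset H_k(Y)$ and $H_k(Y\cup Y')=H_k(Y)\cup H_k(Y')$. Consequently, subsets of a set that is not deep are not deep, and a finite union of sets that are not deep is not deep.

\begin{lemma}\label{lem:deep}
Every copy $Y$ of $L$ in $L$ is deep.
\end{lemma}

\begin{proof}
Let $Y^+$ be the union of the leaves meeting $Y$. Since $Y\subset Y^+\subset L$, the word $Y^+$ is equimorphic to $L$, and so it is not regular.

As in \cite{DMN}, we use finite sets of terms $\mathcal T_k$. Let $\mathcal T_0=\emptyset$. Let $\mathcal T_{k+1}$ consist of the atoms, the members of $\mathcal T_k$, and the terms $\omega(t_1,\dots,t_m)$ and $\omega^*(t_1,\dots,t_m)$ whose arguments are distinct members of $\mathcal T_k$. We claim that if $u\notin H_k(Y)$, then $Y^+\cap u$ is equimorphic to a finite, possibly empty, sum of members of $\mathcal T_k$. Applied to the root, this proves the lemma.

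The claim is clear for $k=0$. Assume it for $k$, and let $u\notin H_{k+1}(Y)$. We show by well-founded induction on the nodes $v\subset u$ that $Y^+\cap v$ is equimorphic to a finite sum of members of $\mathcal T_{k+1}$. This is clear for a leaf.

Otherwise, each child of $v$ contributes such a sum. All but finitely many children lie outside $H_k(Y)$ and contribute finite sums of members of $\mathcal T_k$. So $Y^+\cap v$ is equimorphic to a finite sum of members of $\mathcal T_{k+1}$, possibly preceded by an $\omega^*$-sum and followed by an $\omega$-sum of members of $\mathcal T_k$. After finitely many summands are split off, such an $\omega$-sum is equimorphic to $\omega(t_1,\dots,t_m)$, where the $t_i$ are the terms that occur in it infinitely often. The $\omega^*$-sum is treated in the same way.
\end{proof}

For $Y\subset L$, let $Y_a$ be the set of points of $Y$ with letter $a$. There are a copy $L_0$ of $L$ and a letter $a$ such that $Y_a$ is deep for every copy $Y\subset L_0$ of $L$. Indeed, otherwise we could pass to a smaller copy once for each letter, and end with a copy $Y$ for which no $Y_a$ is deep. This would contradict Lemma \ref{lem:deep}. Fix such $L_0$ and $a$.

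\subsection{Oscillation}

Number the nodes of the decomposition by distinct natural numbers, so that each node has a smaller number than its children. For $x\in L$, let $P(x)$ be the finite set of numbers of the nodes containing $x$. Given $x$ and $y$, list the symmetric difference of $P(x)$ and $P(y)$ in increasing order. Let $\osc(x,y)$ be the number of maximal runs of this list that lie in the same one of the two sets.

\begin{lemma}\label{lem:osc}
Let $Z\subset L$ be deep, and let $n,j\ge2$. There is an $n$-element subset of $Z$ on whose pairs the maximum of $\osc$ is exactly $j$.
\end{lemma}

\begin{proof}
Choose a node $v$ with infinitely many children in $H_j(Z)$, and place $n$ tokens on it. Suppose that a token stands on a node with infinitely many children in $H_k(Z)$. A \emph{move} takes it to one of these children, whose number exceeds those of all nodes visited so far by any token, and then onward through successive children. It ends either on a leaf meeting $Z$, in which case the move is \emph{final}, or, if $k\ge1$, on a node with infinitely many children in $H_{k-1}(Z)$. Both endings are available by the definition of $H_k(Z)$. The nodes entered during a move have larger numbers than all nodes visited earlier.

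Let the first two tokens move alternately, $j$ times in all, the last move of each being final. Then let each other token make one final move. In each of the $n$ leaves reached, choose a point of $Z$.

The tokens leave $v$ through distinct children. So for two chosen points $x$ and $y$, the set $P(x)\setminus P(y)$ consists of the numbers of the nodes entered by the token of $x$. Hence $\osc$ equals $j$ on the first two points, and it equals $2$ on every other pair.
\end{proof}

Let $n,k\ge2$. Color each copy of $a^n$ in $L_0$ by the smaller of $k$ and the maximum of $\osc$ on its pairs. If $Y\subset L_0$ is a copy of $L$, then $Y_a$ is deep. By Lemma \ref{lem:osc}, all the colors $2,\dots,k$ appear on $Y$. Since $k$ is arbitrary, $T(a^n,L)=T(a^n,L_0)=\infty$. This proves Theorem \ref{thm:words}(b). \qed

\begin{thebibliography}{BGHR23}

\bibitem[BGHR23]{BGHR}
J. Boyland, W. Gasarch, N. Hurtig and R. Rust, Big Ramsey degrees of countable ordinals, arXiv:2305.07192, 2023.

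\bibitem[DB20]{DB}
K. Dasilva Barbosa, A categorical notion of precompact expansions, arXiv:2002.11751, 2020.

\bibitem[DMN23]{DMN}
K. Dasilva Barbosa, D. Ma\v sulovi\'c and R. Nenadov, A short note on the characterization of countable chains with finite big Ramsey spectra, arXiv:2305.02648, 2023.

\bibitem[Dev79]{D}
D. Devlin, Some partition theorems and ultrafilters on $\omega$, Ph.D. Thesis, Dartmouth College, 1979.

\bibitem[HZ24]{HZ}
J. Hubi\v cka and A. Zucker, A survey on big Ramsey structures, arXiv:2407.17958, 2024.

\bibitem[Lac84]{L}
A. H. Lachlan, Countable homogeneous tournaments, \emph{Trans. Amer. Math. Soc.}, 284, 431--461, 1984.

\bibitem[LNS07]{LNS}
C. Laflamme, L. Nguyen Van Th\'e and N. W. Sauer, Partition properties of the dense local order and a colored version of Milliken's theorem, arXiv:0710.2885, 2007.

\bibitem[Lav71]{La71}
R. Laver, On Fra\"iss\'e's order type conjecture, \emph{Ann. of Math.}, 93, 89--111, 1971.

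\bibitem[Lav73]{La73}
R. Laver, An order type decomposition theorem, \emph{Ann. of Math.}, 98, 96--119, 1973.

\bibitem[Ma21]{M21}
D. Ma\v sulovi\'c, Ramsey degrees: big v. small, \emph{European J. Combin.}, 95, 103323, 2021.

\bibitem[Ma23]{M23}
D. Ma\v sulovi\'c, Big Ramsey spectra of countable chains, \emph{Order}, 40, 237--256, 2023.

\bibitem[M\v S21]{MS}
D. Ma\v sulovi\'c and B. \v Sobot, Countable ordinals and big Ramsey degrees, \emph{Combinatorica}, 41, 425--446, 2021.

\bibitem[MT24]{MT}
D. Ma\v sulovi\'c and V. Tolji\'c, Fra\"iss\'e's Conjecture and big Ramsey degrees of structures admitting finite monomorphic decomposition, arXiv:2407.20307, 2024 (corrected version).

\bibitem[Mi79]{Mi}
K. Milliken, A Ramsey theorem for trees, \emph{J. Combin. Theory Ser. A}, 26, 215--237, 1979.

\bibitem[To98]{T}
S. Todorcevic, Oscillations of sets of integers, \emph{Adv. in Appl. Math.}, 20, 220--252, 1998.

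\bibitem[Zu19]{Z}
A. Zucker, Big Ramsey degrees and topological dynamics, \emph{Groups Geom. Dyn.}, 13, 235--276, 2019.

\end{thebibliography}
\end{document}
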